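\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,enumitem,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\vv}{\mathbf v}
\newcommand{\vw}{\mathbf w}
\newcommand{\vp}{\mathbf p}
\newcommand{\vz}{\mathbf z}
\newcommand{\ve}{\mathbf e}
\newcommand{\vk}{\mathbf k}
\newcommand{\vy}{\mathbf y}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\lgr}{lgr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\capp}{cap}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
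\numberwithin{equation}{section}

\title{Multidimensional Lagrange spectra that are intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11J06; 11J13, 11H16, 37A17}
\keywords{Simultaneous approximation, Lagrange spectrum, homogeneous dynamics, random lattices, Voronoi cells}

\begin{document}

\begin{abstract}
The Lagrange spectrum of a norm $\rho$ on $\R^m$ consists of the numbers $\liminf_{q\to\infty}q\dist_\rho(q\alpha,\Z^m)^m$, $\alpha\in\R^m$. For $m\ge2$ it is known to be dense below its supremum $L_\rho$ and to contain a short initial segment. We prove that in every sufficiently large dimension there is an open set of norms whose spectrum contains all of $[0,L_\rho)$, and that for a dense subset of these norms it is exactly $[0,L_\rho]$. For the same norms the worst approximable vectors do not come from number fields: bases of fields of degree $m+1$ miss $L_\rho$ by a factor of at least $m^{1/3}/8$. Moreover $L_\rho$ is within a polynomial factor of the upper bound given by Minkowski's Convex Body Theorem. The unit ball is a randomly perturbed Voronoi cell attached to a network of orbit segments in the space of lattices.
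\end{abstract}

\maketitle

\section{Introduction}

\subsection{The classical spectrum}
The Lagrange spectrum $\LL$ is the set of values taken by $\liminf_{q\to\infty}q\dist(q\alpha,\Z)$ for $\alpha\in\R$. Two of its features matter for this paper. First, it is far from being an interval. It starts with Hall's ray $[0,0.2208\ldots]$, but it ends with Markov's isolated values, which decrease from $1/\sqrt5$ towards $1/3$. Second, it is governed by quadratic irrationals. They realize every value above $1/3$, and their values are dense in $\LL$. Both facts can be found in \cite{CF}.

\subsection{The spectrum of a norm}
Let $m\ge2$ and let $\rho$ be a norm on $\R^m$ with unit ball $B_\rho$. Put
\[
\lgr_\rho(\alpha):=\liminf_{q\to\infty}q\dist_\rho(q\alpha,\Z^m)^m,\qquad
\LL_\rho:=\lgr_\rho(\R^m),\qquad L_\rho:=\sup\LL_\rho .
\]
Minkowski's Convex Body Theorem gives
\begin{equation}\label{mink}
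L_\rho\le 2^m/\vol(B_\rho).
\end{equation}

Kleinbock \cite{K} proved that $\LL_\rho$ is dense in $[0,L_\rho]$, and asked whether $L_\rho\in\LL_\rho$ for some norm. Cheung, Wang and Zhang \cite{CWZ} for $m=2$, and then Wei and Yang \cite{WY} for all $m$, showed that $\LL_\rho$ contains all sufficiently small positive numbers. As pointed out in \cite{CWZ}, two possibilities remain. Either the spectrum is an interval, as the Dirichlet spectrum is \cite{AW}, or Hall's ray is followed by a dense part from which values are missing.

What is known about the top of the spectrum favors the second possibility. The classical lower bounds for $L_\rho$ come from vectors $\alpha$ such that $1,\alpha_1,\dots,\alpha_m$ is a basis of a number field; see \cite{Sz}. We call these \textsl{number field vectors}. For the Euclidean norm on $\R^2$ they give the exact value $L_\rho=2/\sqrt{23}$ \cite{DM}. For the supremum norm on $\R^2$ they give $2/7$, which is conjectured to equal $L_\rho$ \cite{Ad}. And when all extremal lattices come from number fields, an isolation argument shows that the spectrum has a countable part at its top \cite[\S7]{CWZ}. To our knowledge, no norm was known whose spectrum contains an interval ending at $L_\rho$, and none for which number field vectors fail to approach $L_\rho$.

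We show that both things happen in high dimensions. The set of norms is given the topology of uniform convergence on the unit sphere.

\begin{theorem}\label{main}
For every sufficiently large $m$ there is a non-empty open set $\mathcal O$ of norms on $\R^m$ such that every $\rho\in\mathcal O$ has the following properties.
\begin{enumerate}[label=\rm(\roman*)]
\item $\LL_\rho\supset[0,L_\rho)$, and each of these values is taken on a dense subset of $\R^m$.
\item $\lgr_\rho(\alpha)\le 8m^{-1/3}L_\rho$ for every number field vector $\alpha$.
\item $L_\rho\ge m^{-25}\,2^m/\vol(B_\rho)$.
\end{enumerate}
Moreover, $\LL_\rho=[0,L_\rho]$ for all $\rho$ in a dense subset of $\mathcal O$.
\end{theorem}

Thus neither feature of the classical spectrum survives: the spectrum can be a closed interval, and number fields can be confined to a vanishing proportion of it. Part (iii) shows that no bound valid for all norms improves \eqref{mink} by more than a power of $m$. Being open, $\mathcal O$ contains smooth strictly convex norms as well as polyhedral ones.

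We note two limitations. The norms come from a random construction, and the theorem does not cover the supremum norm or the Euclidean norm. Also, the dimension required by the proof is very large. We have not optimized any of the exponents.

\subsection{The dynamical set-up}
Let $d=m+1$ and $G=\SL_d(\R)$. Let $X=G/\SL_d(\Z)$ be the space of unimodular lattices in $\R^d$, with its invariant probability measure $\mu$. We write vectors of $\R^d$ as $(\vv,q)\in\R^m\times\R$ and call $\vv$ the \textsl{spatial part}. Put
\[
g_t:=\begin{pmatrix}e^{t/m}I&0\\0&e^{-t}\end{pmatrix},\qquad
u_\alpha:=\begin{pmatrix}I&\alpha\\0&1\end{pmatrix},\qquad x_\alpha:=u_\alpha\Z^d .
\]
Let $F=\{g_t:t\in\R\}$ and $U=\{u_\alpha\}$, and let $U^-$ be the transpose of $U$. The group $H=\SL_m(\R)$, placed in the upper left corner of $G$, commutes with $F$. For $x\in X$ define
\[
\phi(x):=\min_{(\vv,q)\in x\smallsetminus\{0\}}\max\big(\rho(\vv),|q|\big)^d,\qquad
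M(x):=\inf_{t\in\R}\phi(g_tx)=\inf_{(\vv,q)\in x\smallsetminus\{0\}}|q|\,\rho(\vv)^m .
\]
The function $\phi$ is continuous, and $\{\phi\ge c\}$ is compact for $c>0$. By \cite[Propositions 1.2 and 2.1, Theorem 1.4]{K},
\begin{equation}\label{dani}
\lgr_\rho(\alpha)=\liminf_{t\to\infty}\phi(g_tx_\alpha),\qquad
L_\rho=\max_{x\in X}\,\liminf_{t\to\infty}\phi(g_tx)>0 .
\end{equation}
Passing to limit points of orbits, we also get $L_\rho=\max_XM$.

\subsection{The two main steps}
Below $\|\cdot\|$ is the Hilbert--Schmidt norm. Say that a number $c$ is \textsl{flexible} for $\rho$ if there are $y\in X$ and $Y\in\mathfrak{sl}_m(\R)$ with $\|Y\|=1$ such that
\[
M\big(\exp(sY)y\big)\ge c\quad\text{for all }s\ge0 .
\]
If $c$ is flexible, then so is every smaller number. The first step applies to all norms.

\begin{theorem}\label{soft}
Let $m\ge2$ and let $\rho$ be any norm on $\R^m$.
\begin{enumerate}[label=\rm(\roman*)]
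\item If $L_\rho$ is not flexible, then $\lgr_\rho$ takes each value in $[0,L_\rho)$ on a dense subset of $\R^m$.
\item If $\alpha$ is a number field vector, then $\lgr_\rho(\alpha)$ is flexible.
\item $L_{\rho\circ a}\in\LL_{\rho\circ a}$ for a dense set of $a\in H$.
\end{enumerate}
\end{theorem}

Part (iii) is a simple observation, and it answers the question in \cite[\S4.1]{K}. Most of the work goes into the second step.

\begin{theorem}\label{hard}
For every sufficiently large $m$ there is a norm $\rho$ on $\R^m$ such that $\vol(B_\rho)\ge2^{m-1}m^{-24}$, $L_\rho\ge1/2$, and $m^{-1/3}$ is not flexible.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\rho$ from Theorem \ref{hard}. Let $\mathcal O$ consist of the norms $\rho'$ with $\frac12\rho^m<(\rho')^m<2\rho^m$ away from the origin. Replacing $\rho$ by $\rho'$ changes $M$ and the volume of the unit ball by factors of at most $2$. Hence $L_{\rho'}\ge1/4$, part (iii) holds, and $2m^{-1/3}$ is not flexible for $\rho'$. The other claims now follow from Theorem \ref{soft}.
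\end{proof}

To prove Theorem \ref{hard} we choose the orbit first and the norm afterwards. Since $F$ has no periodic orbits in $X$, we use a network of polynomially many random orbit segments, which a true orbit can follow forever. The lattice vectors met along the network give a finite set of \textsl{sites} in $\R^m$. The unit ball is essentially twice the Voronoi cell of the origin with respect to these sites. We tilt a few of its facets at random. This forces the typical short vectors of \emph{every} lattice with $M\ge m^{-1/3}$ to lie very close to sites, and a counting argument shows that such a lattice has no room to move along $H$.

Theorem \ref{soft} is proved in \S\ref{s2}. The norm is constructed in \S\ref{s3}, and \S\ref{s4} completes the proof of Theorem \ref{hard}. Some questions are collected in \S\ref{s5}.

\section{From rigidity to the full spectrum}\label{s2}

In this section $m\ge2$ and $\rho$ are arbitrary, and $L=L_\rho$. The use of the centralizer of $F$ to change Lagrange constants is due to Kleinbock \cite{K}. Motion along the centralizer produced by concatenating orbit segments appears, for $m=2$, in \cite{CWZ}.

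We use two standard facts. Every element of $G$ near $I$ is a product, in any prescribed order, of elements of $U$, $U^-$, $H$ and $F$ near $I$. For $t>0$, conjugation by $g_t$ contracts $U^-$ and conjugation by $g_{-t}$ contracts $U$.

\subsection{Locked vectors}
The set $\{M\ge L\}$ is non-empty, compact and $F$-invariant. Fix a minimal closed $F$-invariant subset $K$ of it and a point $y_0\in K$. Every forward orbit in $K$ accumulates on all of $K$. The function
\[
f(a):=\min_{aK}\phi=M(ay_0),\qquad a\in H,
\]
is continuous, and $f(I)=L$. Say that $\alpha$ is \textsl{locked to} $a\in H$ if $x_\alpha\in U^-aK$. In that case $\lgr_\rho(\alpha)=f(a)$ by \eqref{dani}. The next lemma is the argument of \cite[\S2.2]{K}.

\begin{lemma}\label{lock}
If $W\subset\R^m$ and $Q\subset H$ are non-empty and open, then some $\alpha\in W$ is locked to some element of $Q$.
\end{lemma}

\begin{proof}
Fix $a_0\in Q$ and an open ball $W'$ whose closure lies in $W$. By the equidistribution of expanding horospheres \cite[Proposition 2.5]{K}, the set $\{g_tx_\beta:\beta\in W'\}$ meets any given neighborhood of $a_0y_0$ for all large $t$. So $g_tx_\beta=uu^-ag_sa_0y_0$ for some $\beta\in W'$, where $u\in U$, $u^-\in U^-$, $a\in H$ and $g_s$ are close to $I$. Define $\alpha$ by $u_\alpha=g_{-t}u^{-1}g_tu_\beta$. Then $\alpha$ is locked to $aa_0\in Q$, and $\alpha\in W$ if $t$ is large.
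\end{proof}

\subsection{Drift}
We first record that
\begin{equation}\label{noper}
\text{no $g\in G$ preserving a lattice has an eigenvalue in $(0,1)$ of multiplicity $m$.}
\end{equation}
Indeed, such an eigenvalue would be an irrational algebraic integer. Its conjugates would have the same multiplicity, which is impossible because $2m>d$.

\begin{lemma}\label{drift}
There are $y_j,y_j'\in K$ and elements $u_j\in U$, $u_j^-\in U^-$, $\zeta_j\in H\smallsetminus\{I\}$, all three tending to $I$, such that $u_jy_j=u_j^-\zeta_jy_j'$.
\end{lemma}

\begin{proof}
Suppose that $y,hy\in K$, where $h$ is near $I$ and its upper left $m\times m$ block is not scalar. Write $h=u^-ag_su$. Then $a\ne I$ and $uy=\tilde u^-a^{-1}(g_{-s}hy)$ with $\tilde u^-\in U^-$ near $I$. So it is enough to find such $h$ arbitrarily close to $I$.

By minimality, $g_ty_0=hy_0$ with $t$ arbitrarily large and $h=\left(\begin{smallmatrix}A&\mathbf b\\ \mathbf c&\lambda\end{smallmatrix}\right)$ arbitrarily close to $I$. Both $h$ and $h^{-1}$ take a point of $K$ into $K$. Their upper left blocks are $A$ and $(A-\lambda^{-1}\mathbf b\mathbf c)^{-1}$. If both were scalar, the matrix $\mathbf b\mathbf c$ would be scalar and of rank at most one, so $\mathbf b=0$ or $\mathbf c=0$. Then $g_{-t}h$, which preserves $y_0$, would be block triangular with diagonal block $e^{-t/m}A$. This contradicts \eqref{noper}.
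\end{proof}

Write $\zeta_j=\exp(s_jY_j)$ with $\|Y_j\|=1$ and $s_j\to0^+$. After passing to a subsequence, $Y_j\to Y$. We keep this $Y$ until the end of the proof of Theorem \ref{soft}(i).

\begin{lemma}\label{jump}
Let $Q\subset H$ be compact and $\eps>0$. The following holds for all large $j$. If $\alpha$ is locked to $a\in Q$ and $\eps'>0$, then there is $\alpha'$, locked to some $a'$, such that $|\alpha'-\alpha|<\eps'$, $\|a'-a\zeta_j\|<\eps'$ and
\[
\phi(g_tx_{\alpha'})\ge\min\big(\phi(g_tx_\alpha)-\eps',\,f(a)-\eps\big)\quad\text{for all }t\ge0 .
\]
\end{lemma}

\begin{proof}
Choose a ball $O=\{h\in G:\|h-I\|<r\}$ such that $\phi\ge f(a)-\eps$ on $O^2aK$ for every $a\in Q$. Let $j$ be so large that $\tilde u=au_ja^{-1}$, $\tilde u^-=au_j^-a^{-1}$ and $a\zeta_ja^{-1}$ lie in $O$ for every $a\in Q$.

Given $\alpha$, choose $t_1\ge0$ with $g_tx_\alpha\in OaK$ for $t\ge t_1$. There are times $\tau\to\infty$ along which $g_\tau x_\alpha\to ay_j$. For these, $\tilde ug_\tau x_\alpha=h_\tau\tilde u^-a\zeta_jy_j'$ with $h_\tau\to I$. Factoring $h_\tau$ in $UU^-HF$, we obtain $u\in U$, $u^-\in U^-$ and $a'\in H$ with
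\[
ug_\tau x_\alpha\in u^-a'K,\qquad (u,u^-,a')\to(\tilde u,\tilde u^-,a\zeta_j)\ \text{ as }\tau\to\infty .
\]
Define $\alpha'$ by $u_{\alpha'}=g_{-\tau}ug_\tau u_\alpha$. It is locked to $a'$, and it tends to $\alpha$. For large $\tau$ this gives the required bound on $[0,t_1]$. For $t_1\le t\le\tau$ we have $g_tx_{\alpha'}\in Og_tx_\alpha\subset O^2aK$. For $t\ge\tau$ we have $g_tx_{\alpha'}\in Oa'K\subset O^2aK$.
\end{proof}

\begin{proposition}\label{steer}
Suppose that $f(a)>c>f\big(a\exp(SY)\big)$ for some $a\in H$ and $S\ge0$. Then $\lgr_\rho=c$ on a dense subset of $\R^m$.
\end{proposition}

\begin{proof}
Let $W\subset\R^m$ be non-empty and open. Given $t_0\ge0$, call $(\alpha,a)$ \textsl{good} if $\alpha$ is locked to $a$,
\[
\inf_{t\ge t_0}\phi(g_tx_\alpha)>c,\qquad\text{and}\qquad f\big(a\exp(SY)\big)<c\ \text{ for some }S\ge0 .
\]
By Lemma \ref{lock} we can fix $t_0$ for which there is a good pair with $\alpha\in W$.

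We claim that for every good $(\alpha,a)$ and every $\eps>0$ there is a good $(\alpha',a')$ with $\alpha'$ arbitrarily close to $\alpha$ and $f(a')\le c+2\eps$. Let $Q$ be a compact neighborhood of $\{a\exp(sY):0\le s\le S\}$, and take $j$ large. Starting from $(\alpha_0,a_0)=(\alpha,a)$, apply Lemma \ref{jump} repeatedly with very small $\eps'$. This gives pairs $(\alpha_k,a_k)$ in which $a_k$ is as close to $a\exp(ks_jY)$ as we wish, for $ks_j\le S$. Stop at the first $k$ with $f(a_k)\le c+2\eps$. Since $f(a\exp(SY))<c$, this happens while $ks_j\le S$.

Every step made starts from a point where $f-\eps>c$. So the condition on the infimum is preserved if $\eps'$ is small enough at each step. Also $a_k\exp((S-ks_j)Y)$ is close to $a\exp(SY)$, so $f<c$ there. This proves the claim.

We can now choose inductively closed balls $W\supset W_1\supset W_2\supset\cdots$ with radii tending to $0$, and times $t_n\ge n$, with two properties: the center of $W_n$ belongs to a good pair, and $\phi(g_{t_n}x_\beta)<c+1/n$ for all $\beta\in W_n$. The common point $\beta$ of these balls satisfies $\phi(g_tx_\beta)\ge c$ for $t\ge t_0$, by continuity. Hence $\lgr_\rho(\beta)=c$.
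\end{proof}

\subsection{Proof of Theorem \ref{soft}}
(i) Rational vectors give the value $0$, so let $0<c<L$. As $L$ is not flexible, $f(\exp(SY))<L$ for some $S>0$. Thus there is $(\vv,q)\in\exp(SY)y_0$ with $|q|\rho(\vv)^m=\theta L$, where $0<\theta<1$. By the Hahn--Banach theorem there is a projection $P_0$ of $\R^m$ onto $\R\vv$ which does not increase $\rho$. For $0<\lambda<1$ the map $P=\lambda I+(1-\lambda)P_0$ does not increase $\rho$, fixes $\vv$, and has determinant $\lambda^{m-1}$. So $a=\lambda^{(m-1)/m}P^{-1}\in H$ satisfies $\rho(a\,\cdot)^m\ge\lambda^{m-1}\rho^m$, with equality at $\vv$. Therefore
\[
f(a)\ge\lambda^{m-1}L,\qquad f\big(a\exp(SY)\big)\le\theta\lambda^{m-1}L .
\]
Choose $\lambda$ with $\theta\lambda^{m-1}L<c<\lambda^{m-1}L$ and apply Proposition \ref{steer}.

(ii) For $\beta$ in the number field, let $P_\beta$ be the rational matrix which multiplies $\mathbf n=(-\alpha,1)$ by $\beta$. These matrices span a commutative semisimple real algebra. It contains the projection onto $\R\mathbf n$ along an invariant hyperplane $\mathcal W$. Let $\mathcal T$ be the identity component of its intersection with $G$. By Dirichlet's unit theorem, $\mathcal T/(\mathcal T\cap\SL_d(\Z))$ is a compact torus.

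Since $u_\alpha\mathbf n=(0,1)$, there is $u^-\in U^-$ such that $g=u^-u_\alpha$ maps $\mathcal W$ onto $\R^m\times\{0\}$. Then $F\subset g\mathcal Tg^{-1}\subset FH$. Put $y=g\Z^d=u^-x_\alpha$. The forward orbit of $y$ is a linear flow on a torus. So its set of limit points is $\mathcal T'y$ for a closed connected group $\mathcal T'$ with $F\subset\mathcal T'\subset FH$, and $M\ge\lgr_\rho(\alpha)$ on this set. By \eqref{noper} the orbit is not periodic, so $\mathcal T'\ne F$. Hence $\mathcal T'\cap H$ contains a non-trivial one-parameter subgroup.

(iii) The function $\phi$ of the norm $\rho\circ a$ is $x\mapsto\phi(ax)$, so $L_{\rho\circ a}=L$. If $\alpha$ is locked to $a^{-1}$, then $\lgr_{\rho\circ a}(\alpha)=\min_K\phi=L$. Now apply Lemma \ref{lock}. \qed

\section{Construction of the norm}\label{s3}

From now on $m$ is large, implied constants are absolute, and $o(1)$ refers to $m\to\infty$. We write $|\cdot|$ for the Euclidean norm and $\lambda_i(x)$ for the successive minima of a lattice. Let $D(V)\subset\R^m$ be the Euclidean ball of volume $V$ centered at $0$. Let $R$ be the radius of $D(1)$, so that $R^2\sim m/(2\pi e)$. We fix the parameters
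\begin{gather*}
\eta=m^{-0.01},\qquad \kappa=m^{-0.05},\qquad c_0=m^{-1/3},\qquad b=2m^{-0.4},\\
\delta=m^{-0.95},\qquad \eps=m^{-10},\qquad T=m^5 .
\end{gather*}
We use the mean value formulas of Siegel \cite{Si} and Rogers \cite{Ro}. The $\mu$-average of the sum of a non-negative function over the non-zero vectors of a lattice is its integral over $\R^d$. The same holds for sums over linearly independent pairs of vectors and the integral over $\R^d\times\R^d$.

\subsection{A network of orbit segments}
Let $O=\{h\in G:\|h-I\|\le m^{-50}\}$.

\begin{lemma}\label{net}
The set $\{x\in X:\lambda_1(x)\ge1/m\}$ can be split into at most $e^{4d^4}$ parts so that $x'\in Ox$ whenever $x$ and $x'$ lie in the same part.
\end{lemma}

\begin{proof}
By Hermite reduction, $x=g\Z^d$ where the product of the lengths of the columns of $g\in G$ is at most $2^{d^2}$. By Hadamard's inequality and the bound on $\lambda_1$, all entries of $g$ and $g^{-1}$ are at most $e^{d^2}$ in absolute value. Now sort the entries of $g$ into intervals of length $e^{-2d^2}$.
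\end{proof}

Call $x$ \textsl{thick} if $\lambda_1\ge2$ both for $x$ and for its dual. By Siegel's formula, thick lattices have measure $1-o(1/m^3)$. By transference \cite{Ba} they satisfy $\lambda_d\le d/2$.

Let $r_\theta$ be the rotation by $\theta$ in the plane of the first and last coordinates. By a \textsl{noise} we mean a random element $h=r_\theta h_0$ of $G$. Here $h_0$ is uniform on $O$, and $m^{50}\theta$ is independent of $h_0$ and has a fixed smooth density supported in $[-1,1]$. Let $\psi_x$ be the density of $hx$ with respect to $\mu$. The invariance of $\mu$ gives
\begin{equation}\label{stat}
\int_X\psi_x(y)\,d\mu(x)=1 .
\end{equation}

\begin{lemma}\label{mix}
If $x,x'$ are thick and $a\in H$ satisfies $\|a-I\|\le2\eps$, then $\int\psi_x(y)\psi_{ax'}(g_Ty)\,d\mu(y)\ge1/2$.
\end{lemma}

\begin{proof}
Both $x$ and $ax'$ have $\lambda_1\ge1$ and $\lambda_d\le d$. So the maps $h\mapsto hx$ and $h\mapsto hax'$ are injective on the support of the noise. By Lemma \ref{net}, the Haar measure of $O$, normalized to agree locally with $\mu$, is at least $\frac12e^{-4d^4}$. Hence the two densities and their derivatives $\partial$ along $r_\theta$ are $O(m^{50}e^{4d^4})$.

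Consider the copy of $\SL_2(\R)$ containing $r_\theta$ and acting on the same plane. It lies in a subgroup $\SL_2(\R)\ltimes\R^2$ of $G$. By Moore's theorem, $\R^2$ has no non-zero fixed vector in $L^2_0(X)$. So the representation of $\SL_2(\R)$ on $L_0^2(X)$ is tempered \cite[Chapter V, \S3.3]{HT}. Summing the estimate of \cite{CHH} over the characters of the rotation group gives
\[
\big|\ip{\diag(e^\tau,e^{-\tau})\xi}{\xi'}\big|\ll e^{-\tau/2}\big(\|\xi\|_2+\|\partial\xi\|_2\big)\big(\|\xi'\|_2+\|\partial\xi'\|_2\big)
\]
for $\xi,\xi'\in L^2_0(X)$ and $\tau\ge0$, with a constant independent of $d$. Now $g_T$ is the product of such a diagonal element, with $\tau\ge T/2$, and an element commuting with $\SL_2(\R)$. So the integral equals $1+O(e^{-T/4}m^{100}e^{8d^4})$.
\end{proof}

Let $E_i$, $i\in\Z/(m^2-1)\Z$, be an orthonormal basis of $\mathfrak{sl}_m(\R)$. Consider the directed graph with vertices $i$, $i^+$, $i^-$ and with the following edges $\gamma$, each carrying a label $a_\gamma\in H$:
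\[
i\to i^\pm\ \text{ with }a_\gamma=\exp(\pm\eps E_i),\qquad i^\pm\to i+1\ \text{ with }a_\gamma=I .
\]
Two distinct edges have at most one vertex in common. Call two edges \textsl{adjacent} if they are equal or have a common vertex. Each edge is adjacent to five edges.

Attach to the vertices $j$ independent random lattices $x_j$ with law $\mu$. With probability $1-o(1)$ they are all thick, and all laws and expectations below are restricted to this event. Given the $x_j$, choose for each edge $\gamma$ from $j$ to $j'$, independently, a lattice $y_\gamma$ with density proportional to $\psi_{x_j}(y)\psi_{a_\gamma x_{j'}}(g_Ty)$. Thus the orbit segment of $y_\gamma$ of length $T$ runs from near $x_j$ to near $a_\gamma x_{j'}$. In particular,
\begin{equation}\label{junction}
g_Ty_\gamma=\big(a_\gamma+O(\eps^2)\big)y_{\gamma'}\quad\text{whenever $\gamma'$ starts where $\gamma$ ends.}
\end{equation}
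By Lemma \ref{mix}, each normalizing factor is at most $2$. Using \eqref{stat} to integrate over the vertices that are not shared, we obtain the following.
\begin{enumerate}[label=\rm(N\arabic*)]
\item The law of $y_\gamma$ is at most $2\mu$.
\item If $\gamma,\gamma'$ are not adjacent, the law of $(y_\gamma,y_{\gamma'})$ is at most $4\mu\otimes\mu$.
\item If $\gamma,\gamma'$ are adjacent, then $y_{\gamma'}=g_thg_{t'}y_\gamma$, where $t,t'\in\{0,\pm T\}$ depend only on the edges and $\|h-I\|\le3\eps$. The law of $(h,y_\gamma)$ is at most $4\nu\otimes\mu$ for some probability measure $\nu$.
\end{enumerate}
In (N3), $h=I$ if $\gamma=\gamma'$. Otherwise $h$ is composed of the two noises and the label at the common vertex.

\subsection{Sites}
A \textsl{cell} is a pair $A=(\gamma,k)$, where $\gamma$ is an edge and $k\in\{-1,0,\dots,T\}$. Put $\Lambda_A=g_ky_\gamma$. The number $N$ of cells satisfies $m\le N\le m^8$. The \textsl{sites} of the cell $A$ are the points
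\[
\vp=|q|^{1/m}\vv\quad\text{with }(\vv,q)\in\Lambda_A\text{ primitive},\quad 1\le|q|<e,\quad |\vp|\le4R .
\]
Sites arising from different cells or different vectors are counted as distinct. They come in pairs $\pm\vp$, and $|\vp-\vv|\le4R/m$. By (N1) and Siegel's formula, for measurable $E\subset\R^m$,
\begin{equation}\label{first}
\E\,\#\{\text{sites in }E\}\le4N\vol(E).
\end{equation}
A site is \textsl{long} if $|\vp|^2\ge2(1-\eta)R^2$, and \textsl{short} otherwise. Its \textsl{cap} is
\[
\capp(\vp):=\big\{\vz\in\R^m:\ip\vz\vp\ge(1-1/m)|\vp|^2/2\big\}.
\]
With $\vz^*=\vz/(1-1/m)$ we have
\begin{equation}\label{capball}
\vz\in\capp(\vp)\iff|\vp-\vz^*|\le|\vz^*| .
\end{equation}
Let $\mathcal Z=\{(\vv,q):|\vv|\le10R,\ |q|\le10\}$. Call two cells $A,A'$ \textsl{related} if there are non-zero vectors in $\Lambda_A\cap\mathcal Z$ and in $\Lambda_{A'}\cap\mathcal Z$ whose spatial parts are within $6\delta R$ of each other.

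We need two reference balls. The first is $D(V_0)$ with $V_0=N^{-3}$. To define the second, let $\varphi$ be the density of the sum of a uniform point of $D(1)$ and an independent centered Gaussian vector with covariance $200m^{-1}(\log N)I$. It is radial and log-concave, so it decreases with the radius. With probability $1-o(1)$ the squared length of the sum is $R^2+(200+o(1))\log N$, which corresponds to a ball of volume $N^{200\pi e+o(1)}$. Splitting this range into $O(\log m)$ shells $D(2V')\smallsetminus D(V')$, we find a number $V$, depending only on $m$, such that
\begin{equation}\label{V}
N^{1000}\le V\le N^{2000},\qquad \varphi\gg\frac1{V\log m}\ \text{ on }D(e^8V).
\end{equation}
Note that the radii of $D(V_0)$ and $D(V)$ are $R\big(1+O(m^{-1}\log m)\big)$.

Finally, fix a Schwartz function $\chi\ge1_{[-1,1]}$ on $\R$ with $\hat\chi$ supported in $[-1,1]$. Put $\Psi_1(\vv,q)=1_{D(1)}(\vv)\chi(q/4)$ and $\Psi_2=V^{-1}1_{D(V)\times[0,1]}$.

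\begin{proposition}\label{generic}
With probability $1-o(1)$ the following hold.
\begin{enumerate}[label=\rm(\alph*)]
\item Every site has length at least $R/2$.
\item The caps cover at most a fraction $1/N$ of $D(V_0)$. The caps of short sites cover at most a fraction $1/N$ of $D(V)$.
\item At most $10$ sites lie within $R/40$ of any given site.
\item Every cell is related to $O(\delta m)$ cells.
\item For every cell $A$, the dual lattice $\Lambda_A^*$ has no non-zero vector $(\vv,q)$ with $|\vv|\le R/2$ and $|q|\le1$. The periodizations of $\Psi_1$ and $\Psi_2$ have norm at most $N$ in $L^2(\R^d/\Lambda_A)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) follows from \eqref{first}, and the first half of (e) follows from Siegel's formula for dual lattices. For the second half of (e), the squared norm of the periodization of $\Psi_i$ has $\mu$-average $\int\Psi_i^2+(\int\Psi_i)^2=O(1)$. Apply Markov's inequality and sum over the cells.

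(b) By \eqref{first} and \eqref{capball}, a given $\vz\in D(V_0)$ lies in a cap with probability at most $12NV_0=12N^{-2}$. This gives the first claim. If $\vz\in D(V)$ lies in the cap of a short site $\vp$, then
\[
|\vp|^2=(1-\eta)|\vp|^2+\eta|\vp|^2\le2(1-\eta)\ip\vp{\vz^*}+2\eta(1-\eta)R^2 .
\]
Hence $|\vp-(1-\eta)\vz^*|^2\le(1-\eta^2)\max(R,|\vz^*|)^2$. This confines $\vp$ to a set of volume at most $3V(1-\eta^2)^{m/2}$, which is smaller than any power of $1/m$. The second claim follows.

(c), (d) Call $(\vw,\vw')\in\Lambda_A\times\Lambda_{A'}$ a \textsl{close pair} if both vectors are non-zero, both lie in $\mathcal Z$, and their spatial parts are within $R/20$. These conditions define a subset of $\R^{2d}$ of volume at most $400\cdot2^{-m}$. If the edges of $A$ and $A'$ are adjacent, (N3) gives $P\in G$ with $\Lambda_{A'}=P\Lambda_A$. By (N2), (N3) and the mean value formulas, outside an event of probability $O(N^22^{-m})$ every close pair comes from adjacent edges and has $\vw'$ proportional to $P\vw$.

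Two sites within $R/40$ of each other give a close pair of primitive vectors, so $\vw'=\pm P\vw$. Given the first site, this leaves at most two vectors of $y_{\gamma'}$ for each of the five adjacent edges $\gamma'$. This proves (c).

For (d), write a close pair as $(n\vw_0,n'P\vw_0)$, with $\vw_0\in\Lambda_A$ and non-zero integers $n,n'$. The expected number of such $\vw_0$ is $O\big(10^m\max(|n|,|n'|)^{-d}\big)$. The sum of these bounds over $\max(|n|,|n'|)>20$ is $O(2^{-m})$, so we may assume $|n|,|n'|\le20$.

Let $A=(\gamma,k)$ and $A'=(\gamma',k')$. The spatial part of $P(\vv,q)$ has the form $e^{\Delta/m}P'\vv+q\mathbf b$. Here $\|P'-I\|\le3\eps$, and $\Delta-(k'-k)$ depends only on the edges. If $|n-n'e^{\Delta/m}|\ge13\delta$, then all singular values of $nI-n'e^{\Delta/m}P'$ are at least $12\delta$. In that case the vectors $\vw_0\in\mathcal Z$ for which the two spatial parts are within $6\delta R$ fill a volume $O(2^{-m})$. So, outside another event of probability $O(N^22^{-m})$, related cells satisfy $|n-n'e^{\Delta/m}|<13\delta$ for some $1\le|n|,|n'|\le20$. Given $A$, $\gamma'$, $n$ and $n'$, this leaves $O(\delta m)$ values of $k'$.
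\end{proof}

\subsection{Sites in a slab}
A typical point of $D(V)$ lies in about $V$ caps from each cell. The next lemma says that few of these caps come from sites in a thin slab, whatever its direction. The proof uses Gaussian smoothing and Poisson summation, in the spirit of \cite{Ba}.

\begin{lemma}\label{slab}
Assume Proposition \ref{generic}{\rm(e)}. Let $S$ be any $m\times m$ matrix with $\|S\|=1$. Let $n_A(\vz)$ be the number of sites $\vp$ of the cell $A$ with $\vz\in\capp(\vp)$ and $|S\vp|\le b$. Then the average of $\max_An_A$ over $D(V)$ is $O(bV\log m)$.
\end{lemma}

\begin{proof}
Let $\vz\in D(V)$, and let $(\vv,q)\in\Lambda_A$ give a site counted by $n_A(\vz)$. Then $|S\vv|\le b$, and $\vz-\vv\in D(e^8V)$ by \eqref{capball}. Let $\mathbf g$ be a standard Gaussian vector and $\ve=S^T\mathbf g/|S^T\mathbf g|$. By the inequalities of Paley--Zygmund and Chebyshev,
\[
\PP\big(|S^T\mathbf g|\ge1/2\big)\ge3/16,\qquad \PP\big(|\ip{\mathbf g}{S\vv}|>5b\big)\le1/25 .
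\]
So $|\ip\ve\vv|\le10b$ with probability at least $1/8$. Put $\Phi(\vv,q)=\varphi(\vv)\chi(q/4)$. By \eqref{V}, for every $\omega=(\vz,t)\in D(V)\times[0,1]$,
\begin{equation}\label{major}
n_A(\vz)\ll V\log m\cdot\E_{\mathbf g}\sum_{\vw=(\vv,q)\in\Lambda_A}\Phi(\omega-\vw)\,\chi\Big(\frac{\ip\ve\vv}{10b}\Big).
\end{equation}

Fix $\ve$. The last factor in \eqref{major} is $\int_{-1}^1\hat\chi(\xi)e^{2\pi i\ip\vk\vw}d\xi$, where $\vk=(\xi\ve/(10b),0)$ has length at most $R/4$. By Poisson summation,
\[
\sum_{\vw\in\Lambda_A}\Phi(\omega-\vw)e^{2\pi i\ip\vk\vw}=\sum_{\vy\in\Lambda_A^*}\hat\Phi(\vy+\vk)e^{2\pi i\ip{\vy+\vk}\omega}.
\]
After integration in $\xi$, the term $\vy=0$ gives $\int\Phi(\omega-\vw)\chi(\ip\ve\vv/10b)\,d\vw$. This is $O(b)$, because the hyperplane sections of $D(1)$, and hence the one-dimensional marginals of $\varphi$, are bounded by an absolute constant.

Let $\mathcal E(\omega)$ be the sum of the other terms. Its modulus is $\Lambda_A$-periodic. In a non-vanishing term the last coordinate of $\vy$ is at most $1/4$ in absolute value, so by (e) the spatial part of $\vy+\vk$ has length at least $R/4$. At such a frequency the Fourier transform of the Gaussian is at most
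\[
\exp\Big(-2\pi^2\cdot\frac{200\log N}m\cdot\frac{R^2}{16}\Big)\le N^{-14}.
\]
So $|\hat\Phi(\vy+\vk)|\le N^{-14}|\hat\Psi_1(\vy+\vk)|$. By Parseval's identity, $\sum_\vy|\hat\Psi_1(\vy+\vk)|^2$ is the squared $L^2$ norm of $\sum_\vw\Psi_1(\cdot-\vw)e^{2\pi i\ip\vk\vw}$. As $\Psi_1\ge0$, this is at most $N^2$ by (e). Thus $|\mathcal E|$ has norm at most $N^{-13}$ in $L^2(\R^d/\Lambda_A)$. By the Cauchy--Schwarz inequality and the bound for $\Psi_2$, its average over $D(V)\times[0,1]$ is at most $N^{-12}$.

Adding these errors over all cells, we bound the average of $\max_An_A$ by $O\big(V\log m\,(b+N^{-11})\big)$.
\end{proof}

\subsection{The norm}
Each pair $\pm\vp$ of long sites is declared \textsl{tilted}, independently, with probability $e^{-4\eta m}$. For a tilted pair let $\theta_\vp=-\theta_{-\vp}$ be uniform on the sphere of radius $\eta R$ in $\vp^\perp$. For all other sites put $\theta_\vp=0$. Define $\rho$ by
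\[
B_\rho:=\big\{\vv:\ |\vv|\le3R,\ \ \ip\vv{\vp+\theta_\vp}\le|\vp|^2\text{ for all sites }\vp\big\}.
\]
This is a symmetric convex body. In view of Proposition \ref{generic}(a),
\begin{equation}\label{rho}
\frac{|\vv|}{3R}\le\rho(\vv)\le\frac{2|\vv|}R,\qquad\text{and}\qquad\rho(\vp)\ge1\ \text{ for every site }\vp .
\end{equation}
The \textsl{tilted caps} are the sets $\{\vz:\ip\vz{\vp+\theta_\vp}\ge|\vp|^2/2\}$ for tilted sites $\vp$.

The tilts are meant to exclude lattices that have many vectors close to a facet but not close to the site defining it. The following definitions do not involve the tilts. Say that $\vv$ \textsl{touches} a site $\vp$ if $\ip\vv\vp\ge(1-1/m)|\vp|^2$. Call $\vv$ \textsl{stray} if
\begin{itemize}
\item $|\vv|^2\le(2+\sqrt\eta)R^2$, and $\vv$ touches at least one site;
\item every site $\vp$ touched by $\vv$ is long and satisfies $\ip\vv\vp\le(1+m^{-0.99})|\vp|^2$ and $|\vv-\vp|>\delta R$.
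\end{itemize}
Let $J(\vv)$ be the set of sites within $R/100$ of $\vv$ or of $-\vv$. By Proposition \ref{generic}(c), it consists of at most $10$ pairs. If $\vv$ is stray and $\vp$ is a long site with $|\vv-\vp|>R/100$, then
\begin{equation}\label{far}
\ip\vv\vp-|\vp|^2=\tfrac12\big(|\vv|^2-|\vp|^2-|\vv-\vp|^2\big)\le-10^{-5}R^2 .
\end{equation}
In particular, all sites touched by $\vv$ lie within $R/100$ of it.

Call a lattice \textsl{crowded} if it contains at least $1.01^m$ vectors $(\vv,q)$ such that $|q|\le c_0/2$, each $\vv$ is stray, and the sets $J(\vv)$ are pairwise disjoint.

\begin{proposition}\label{tilts}
With probability $1-o(1)$ the following hold.
\begin{enumerate}[label=\rm(\alph*)]
\item The tilted caps cover at most a fraction $1/N$ of $D(V_0)$ and of $D(V)$.
\item No lattice with $M\ge c_0$ is crowded.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) If $\vz\in D(V)$ lies in the tilted cap of $\vp$, then $\ip\vz\vp\ge(1-2\eta)|\vp|^2/2$. This confines $\vp$ to a ball of volume at most $e^{3\eta m}V$. By \eqref{first}, a given $\vz$ lies in a tilted cap with probability at most $4NVe^{-\eta m}$. Now apply Markov's inequality.

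(b) Fix a network satisfying Proposition \ref{generic}, and let $\vv$ be stray. We claim that the tilts of $J(\vv)$ alone force $\rho(\vv)\le1-1/m$ with probability at least $e^{-50\eta m}$. We need
\begin{equation}\label{inside}
\ip\vv{\vp+\theta_\vp}\le(1-1/m)|\vp|^2
\end{equation}
for all sites. This holds for short sites, which are neither touched nor tilted. By \eqref{far} it holds for long sites farther than $R/100$ from $\vv$, whatever their tilts. At most $10$ sites remain, no two of them opposite. For those not touched by $\vv$ we require $\theta_\vp=0$, which has probability at least $1/2$.

If $\vp$ is touched, the component of $\vv-\vp$ along $\vp$ has length at most $4m^{-0.99}R$. So the projection $\vv^\perp$ of $\vv$ to $\vp^\perp$ has length at least $\delta R/2$. We require that $\vp$ be tilted and that the cosine of the angle between $\theta_\vp$ and $\vv^\perp$ be at most $-\eta$. This has probability at least
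\[
e^{-4\eta m}\cdot\tfrac\eta2(1-4\eta^2)^{m/2}\ge e^{-5\eta m}.
\]
It gives $\ip\vv{\theta_\vp}\le-\eta^2\delta R^2/2=-m^{-0.97}R^2/2$, which implies \eqref{inside}. The claim follows.

We now take a union bound over a net, as in Gluskin's method \cite{Gl}. From each part in Lemma \ref{net} that contains a crowded lattice, select one. Disjoint sets $J(\vv)$ have independent tilts. So, with probability at least
\[
1-e^{4d^4}\exp\big(-1.01^me^{-50\eta m}\big)=1-o(1),
\]
every selected lattice has a non-zero vector with $|q|\le c_0/2$ and $\rho(\vv)\le1-1/m$. By \eqref{rho}, every lattice in the same part then has a non-zero vector with $|q|<c_0$ and $\rho(\vv)<1$, and so has $M<c_0$. Lattices with $\lambda_1<1/m$ have $M<c_0$ as well.
\end{proof}

Fix, for the rest of the paper, a network and tilts satisfying Propositions \ref{generic} and \ref{tilts}. If $\vz\in D(V_0)$ lies in no cap and no tilted cap, then $2\vz\in B_\rho$. Hence
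\begin{equation}\label{volume}
\vol(B_\rho)\ge2^{m-1}V_0\ge2^{m-1}m^{-24}.
\end{equation}

\subsection{An orbit along the network}
Errors in the directions of $U$ and $U^-$ can be removed by the usual shadowing argument. Errors along $H$ accumulate, and the labels $a_\gamma$ are there to correct them. The same mechanism underlies the blenders of Bonatti and D\'iaz \cite{BD}.

\begin{proposition}\label{orbit}
$L_\rho\ge1/2$.
\end{proposition}

\begin{proof}
We construct a path $\gamma_0,\gamma_1,\dots$ in the graph and lattices $p_n=u_n^-z_ny_{\gamma_n}$, with $u_n^-\in U^-$, $z_n\in H$ and
\[
\|u_n^--I\|\le\eps,\qquad |\ip{\log z_n}{E_i}|\le2\eps\ \text{ for all }i .
\]
Start with an edge labeled $I$ and with $u_0^-=z_0=I$. If $\gamma_n$ ends at $i^\pm$, the next edge is forced. If it ends at $i$, go to $i^-$ when $\ip{\log z_n}{E_i}\ge0$, and to $i^+$ otherwise. By \eqref{junction},
\[
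g_Tp_n=\big(z_na_{\gamma_n}+O(\eps^2)\big)y_{\gamma_{n+1}} .
\]
Clear the upper right block of this matrix by an element of $U$, and make its last diagonal entry equal to $1$ by an element of $F$. This gives $u_{n+1}=I+O(\eps^2)$ in $U$ and $T_n=T+O(\eps^2)$ such that $p_{n+1}=u_{n+1}g_{T_n}p_n$ has the required form, with $u^-_{n+1}=I+O(\eps^2)$ and
\[
\log z_{n+1}=\log z_n+\log a_{\gamma_n}+O(m^2\eps^2).
\]
During one circuit of the graph, each coordinate of $\log z_n$ is moved once by $\eps$ towards $0$, and otherwise changes by $O(m^4\eps^2)=o(\eps)$. So the bound $2\eps$ persists.

Put $t_n=T_0+\dots+T_{n-1}$ and $x=\big(\prod_{n\ge1}g_{-t_n}u_ng_{t_n}\big)p_0$. The product converges in the abelian group $U$. For $0\le s\le T_n$, the lattice $g_{t_n+s}x$ differs from $g_sp_n$ by an element $I+O(\eps^2)$ of $U$. Hence for every $t\ge0$,
\begin{equation}\label{shadow}
g_tx=hg_sy_\gamma\quad\text{for some edge $\gamma$, with }0\le s\le T+\tfrac12,\quad\|h-I\|\le m^{-8}.
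\end{equation}
Also $\lambda_1(x)\ge3/2$, since $x$ is close to a thick lattice.

Suppose that $\phi(g_tx)<1/2$ for some large $t$. Then $x$ has a primitive vector $(\vv,q)$ with $|q|\rho(\vv)^m<1/2$ and $\rho(\vv)<e^{-t/m}$. The second inequality forces $|q|\ge1$. At time $\log|q|$ this vector becomes $(\vp',\pm1)$ with $\rho(\vp')^m<1/2$, so $|\vp'|\le3R$. By \eqref{shadow} at that time, there is a site within $m^{-6}$ of $\vp'$. Then $\rho(\vp')\ge1-m^{-6}$ by \eqref{rho}, a contradiction. So $\liminf_{t\to\infty}\phi(g_tx)\ge1/2$, and \eqref{dani} completes the proof.
\end{proof}

\section{Rigidity}\label{s4}

\subsection{Typical vectors are close to sites}
We sample vectors from an arbitrary lattice $y\in X$ as in the proof of Blichfeldt's theorem. Let $\Pi=D(V)\times[0,c_0/2]$, let $\omega$ be uniform in $\Pi$, and put
\[
\mathcal C:=(\omega+y)\cap\Pi .
\]
Let $\omega',\omega''$ be two further points chosen uniformly and independently from $\mathcal C$. Given $\mathcal C$, all three points are independent and uniform in $\mathcal C$. Denote their spatial parts by $\vz,\vz',\vz''$. Integrating over $\R^d/y$ gives
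\begin{equation}\label{cluster}
\E\frac1{\#\mathcal C}\le\frac1{\vol(\Pi)}=\frac2{c_0V}.
\end{equation}
In particular, $\omega\ne\omega'$ with probability $1-O(1/N)$.

\begin{lemma}\label{match}
Let $a\in H$ satisfy $\|a-I\|\le20\kappa$ and $M(ay)\ge c_0$. Then, with probability $1-o(1)$, the vector $\vv=a(\vz-\vz')$ touches a site $\vp$ with $|\vv-\vp|\le\delta R$. The estimate is uniform in $a$ and $y$.
\end{lemma}

\begin{proof}
First, the law of $a\vz$ is within $O(\kappa)$ of the uniform law on $D(V)$ in total variation. To see this, put $P=a^Ta-I$. Then $\|P\|=O(\kappa)$, and $\tr P=O(\kappa^2)$ because $\det a=1$. For a uniform unit vector $\ve$,
\[
\PP\big(a\vz\notin D(V)\big)=\E\big(1-|a\ve|^{-m}\big)_+\le\frac m2\,\E|\ip{P\ve}\ve|\le\frac12\sqrt{(\tr P)^2+2\|P\|^2}=O(\kappa).
\]

Call a point of $D(V)$ \textsl{regular} if it lies in no tilted cap and in no cap of a short site, and its multiple by $(V_0/V)^{1/m}$ lies in no cap. The last condition implies that its inner product with any site $\vp$ is at most $(1+m^{-0.99})|\vp|^2/2$. The regular points form a symmetric set of relative measure at least $1-3/N$. So the event $\Omega$ that $a\vz$ and $-a\vz'$ are regular and $\omega\ne\omega'$ has probability at least $1-\eta$.

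Suppose that $\Omega$ holds. If $\vv$ touches $\vp$, then $a\vz$ or $-a\vz'$ lies in $\capp(\vp)$. Hence $\vp$ is long, and also $\ip\vv\vp\le(1+m^{-0.99})|\vp|^2$. Next, $\vv$ is the spatial part of a non-zero vector of $ay$ with $|q|\le c_0/2$, so $\rho(\vv)>1$. As $|\vv|<3R$, some site satisfies $\ip\vv{\vp+\theta_\vp}>|\vp|^2$. By regularity this site is not tilted. So it is touched by $\vv$, and $|\vv|^2\ge|\vp|^2\ge2(1-\eta)R^2$.

On the other hand, conditional independence gives $\E\ip{a\vz}{a\vz'}\ge0$. So $\E|\vv|^2\le2\,\E|a\vz|^2\le2(1+\eta)R^2$, and
\[
\E\big[\big(|\vv|^2-2(1-\eta)R^2\big)1_\Omega\big]\le6\eta R^2 .
\]
The integrand is non-negative, so $|\vv|^2\le(2+\sqrt\eta)R^2$ with probability $1-O(\sqrt\eta)$. We have shown that, with probability $1-o(1)$, either the conclusion of the lemma holds or $\vv$ is stray.

It remains to bound the probability that $\vv$ is stray. Take a maximal family of vectors of $ay$ with $|q|\le c_0/2$, stray spatial parts and pairwise disjoint sets $J$. By Proposition \ref{tilts}(b), the union $\mathcal J$ of these sets has at most $20\cdot1.01^m$ elements. If $\vv$ is stray, then $J(\vv)$ meets $\mathcal J$, so $\vv$ touches a long site within $R/50$ of a site in $\mathcal J$. There are at most $200\cdot1.01^m$ such sites, and $a\vz$ or $-a\vz'$ lies in one of their caps. The cap of a long site is at distance at least $0.7R$ from the origin, so it covers at most a fraction $0.8^m$ of $D(V)$. Hence $\vv$ is stray with probability $O(0.81^m+\kappa)$.
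\end{proof}

\subsection{Proof of Theorem \ref{hard}}
In view of \eqref{volume} and Proposition \ref{orbit}, we only have to show that $c_0$ is not flexible. Suppose that it is. Then there are $y\in X$ and $Y\in\mathfrak{sl}_m(\R)$ with $\|Y\|=1$ such that
\[
M(a_iy)\ge c_0\quad\text{for }a_i=\exp(i\kappa Y),\quad i=0,1,\dots,10 .
\]
Sample $\omega,\omega',\omega''$ from $y$ as above, and let $\vv=\vz-\vz'$. Since $M(y)\ge c_0$, it follows from \eqref{rho} that
\begin{equation}\label{sep}
\text{distinct points of $\mathcal C$ have spatial parts at least $R/2$ apart.}
\end{equation}

\smallskip\noindent\textbf{Step 1: many sampled vectors lie in a slab.}
By Lemma \ref{match}, with probability $1-o(1)$ each $a_i\vv$ touches a site $\vp_i$ within $\delta R$ of it. These eleven sites lie within $R/40$ of $\vp_0$, so two of them coincide by Proposition \ref{generic}(c). Hence there is a fixed pair $i\ne j$ such that, with probability at least $1/60$, the sites exist and $\vp_i=\vp_j$. In that case $|(a_i-a_j)\vv|\le2\delta R$, and so $|(a_i-a_j)\vp_0|\le3\delta R$. Put $S=(a_i-a_j)/\|a_i-a_j\|$. Since $\|a_i-a_j\|\ge\kappa/2$, we get
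\[
|S\vp_0|\le6\delta R/\kappa\le b .
\]

Call $(\omega,\omega')$ an \textsl{arrow} if there is a site $\vp$ with
\[
|\vz-\vz'-\vp|\le\delta R,\qquad\vz\in\capp(\vp),\qquad|S\vp|\le b .
\]
To each arrow assign the first such site in some fixed enumeration, and call its cell the \textsl{color} of the arrow. When $\vv$ touches $\vp_0$, we have $\vz\in\capp(\vp_0)$ or $\vz'\in\capp(-\vp_0)$. By symmetry, $(\omega,\omega')$ is therefore an arrow with probability at least $1/120$. Conditioning on $\omega$ and using the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{fork}
\PP\big((\omega,\omega')\text{ and }(\omega,\omega'')\text{ are both arrows}\big)\ge120^{-2}.
\end{equation}
We shall show that this probability is $o(1)$.

\smallskip\noindent\textbf{Step 2: unrelated colors.}
Fix $\mathcal C$, points $\omega',\omega''\in\mathcal C$ and cells $A,A'$. Suppose that two distinct points $\omega_1,\omega_2\in\mathcal C$ each have an arrow of color $A$ to $\omega'$ and an arrow of color $A'$ to $\omega''$. Subtract the two vectors of $\Lambda_A$ that give the sites of the arrows to $\omega'$. The result lies in $\Lambda_A\cap\mathcal Z$, and its spatial part is within $2\delta R+8R/m\le3\delta R$ of $\vz_1-\vz_2$. It is non-zero by \eqref{sep}. The arrows to $\omega''$ give such a vector in $\Lambda_{A'}$. Hence $A$ and $A'$ are related.

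Thus for unrelated colors, $\omega$ is determined by $\omega'$, $\omega''$, $A$ and $A'$. There are at most $N^2(\#\mathcal C)^2$ such triples in $\mathcal C$. By \eqref{cluster} and \eqref{V}, they contribute at most $2N^2/(c_0V)=o(1)$ to \eqref{fork}.

\smallskip\noindent\textbf{Step 3: related colors.}
By \eqref{sep}, different arrows starting at $\omega$ have different sites. So at most $n_A(\vz)$ of them have color $A$, with $n_A$ as in Lemma \ref{slab}. Given an arrow $(\omega,\omega')$, Proposition \ref{generic}(d) then leaves $O\big(\delta m\max_An_A(\vz)\big)$ points $\omega''$ for which $(\omega,\omega'')$ is an arrow of a related color. By \eqref{cluster}, $\#\mathcal C\ge\eta c_0V/2$ with probability at least $1-\eta$. So, by Lemma \ref{slab}, related colors contribute at most
\[
\eta+O\Big(\frac{\delta m\cdot bV\log m}{\eta c_0V}\Big)=\eta+O\big(m^{0.05-0.4+0.01+1/3}\log m\big)=o(1).
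\]
This contradicts \eqref{fork}, and the theorem is proved. \qed

\section{Open questions}\label{s5}

\subsection{The classical norms}
Is the spectrum of the supremum norm, or of the Euclidean norm, an interval when $m$ is large? By Theorem \ref{soft} it would be enough to show that $L_\rho$ is not flexible. It would also be interesting to find the least dimension in which some norm has an interval as its spectrum.

\subsection{The size of the constants}
By Theorem \ref{main} and \eqref{mink}, the supremum of $2^{-m}\vol(B_\rho)L_\rho$ over all norms on $\R^m$ lies between $m^{-25}$ and $1$ for large $m$. What is its order of magnitude? We also expect that for the norms constructed here, number field vectors miss $L_\rho$ by a factor exponential in $m$. The slab estimate in Lemma \ref{slab} can only give a polynomial factor.

\subsection{The top value}
We have shown that $L_\rho$ is attained for a dense set of norms in $\mathcal O$. Is there a non-empty open set of norms for all of which $\LL_\rho=[0,L_\rho]$?

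\begin{thebibliography}{CWZ}

\bibitem[Ad]{Ad} W.\,W. Adams, \emph{The best two-dimensional Diophantine approximation constant for cubic irrationals}, Pacific J. Math. \textbf{91} (1980), 29--30.

\bibitem[AW]{AW} A. Agin and B. Weiss, \emph{The Dirichlet spectrum}, preprint (2024).

\bibitem[Ba]{Ba} W. Banaszczyk, \emph{New bounds in some transference theorems in the geometry of numbers}, Math. Ann. \textbf{296} (1993), 625--635.

\bibitem[BD]{BD} C. Bonatti and L.\,J. D\'iaz, \emph{Persistent nonhyperbolic transitive diffeomorphisms}, Ann. of Math. \textbf{143} (1996), 357--396.

\bibitem[CWZ]{CWZ} Y. Cheung, Z.\,W. Wang and R. Zhang, \emph{Existence of a Hall ray in two-dimensional Lagrange spectra}, arXiv:2609.23464.

\bibitem[CHH]{CHH} M. Cowling, U. Haagerup and R. Howe, \emph{Almost $L^2$ matrix coefficients}, J. Reine Angew. Math. \textbf{387} (1988), 97--110.

\bibitem[CF]{CF} T.\,W. Cusick and M.\,E. Flahive, \emph{The Markoff and Lagrange spectra}, Math. Surveys Monogr. 30, Amer. Math. Soc., 1989.

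\bibitem[DM]{DM} H. Davenport and K. Mahler, \emph{Simultaneous Diophantine approximation}, Duke Math. J. \textbf{13} (1946), 105--111.

\bibitem[Gl]{Gl} E.\,D. Gluskin, \emph{The diameter of the Minkowski compactum is roughly equal to $n$}, Funct. Anal. Appl. \textbf{15} (1981), 57--58.

\bibitem[HT]{HT} R. Howe and E.-C. Tan, \emph{Non-abelian harmonic analysis}, Springer, 1992.

\bibitem[K]{K} D. Kleinbock, \emph{Density of the multidimensional Lagrange spectrum}, arXiv:2608.30735.

\bibitem[Ro]{Ro} C.\,A. Rogers, \emph{Mean values over the space of lattices}, Acta Math. \textbf{94} (1955), 249--287.

\bibitem[Si]{Si} C.\,L. Siegel, \emph{A mean value theorem in geometry of numbers}, Ann. of Math. \textbf{46} (1945), 340--347.

\bibitem[Sz]{Sz} G. Szekeres, \emph{The $N$-dimensional approximation constant}, Bull. Austral. Math. Soc. \textbf{29} (1984), 119--125.

\bibitem[WY]{WY} Y. Wei and B. Yang, \emph{Hall's ray and level sets in weighted Lagrange spectra}, arXiv:2612.44598.

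\end{thebibliography}

\end{document}
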